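\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tF}{\tilde F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Auteq}{Auteq}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
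\newcommand{\ob}{\mathrm{ob}}
\numberwithin{equation}{section}

\title[Recovering the monodromy of an open mapping torus]{Recovering the monodromy of an open symplectic mapping torus from its wrapped Fukaya category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kartal associated an open symplectic mapping torus $T_\phi$ to a compactly supported symplectomorphism $\phi$ of a Weinstein domain $M$, and distinguished it from the trivial one under vanishing assumptions on $SH^*(M)$. In this paper, we show that $\cW(T_\phi)$ determines, and is determined by, the category $\cW(M)$ together with the cyclic group of auto-equivalences generated by $\phi$ (Theorem \ref{mainsymp}). Our assumptions are weaker than his; for instance, $M$ can be the cotangent bundle of a simply connected spin manifold.

The result follows from a classification of mapping torus categories with two commuting monodromies (Theorem \ref{mainalg}), which proves one conjecture of Kartal and a corrected form of another. As an application, in every odd dimension at least five we obtain a contact manifold with infinitely many pairwise non-symplectomorphic Weinstein fillings that are simply connected, are formally equivalent relative to the boundary, and have isomorphic symplectic cohomology rings. This answers a question of Zhou.
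\end{abstract}
\maketitle
\tableofcontents
\parskip.6em
\parindent0em

\section{Introduction}
\subsection{Statement of results}
One can ask how much of a symplectic fibration is remembered by the Fukaya category of its total space. Kartal \cite{Kar1,Kar2} studied this question for fibrations over the punctured torus. Using Seidel's categorical version of flux \cite{Sei14}, he showed that the wrapped Fukaya category can detect whether the monodromy is trivial. In this paper, we recover the category of the fiber and the monodromy themselves.

Let $M$ be a connected Weinstein domain that is graded, i.e.\ equipped with a trivialization of its canonical bundle. Let $\phi$ be an exact, compactly supported, graded symplectomorphism of $M$, and let $T_0$ be the torus with one boundary component. \textbf{The open symplectic mapping torus} $T_\phi$ is the flat $M$-bundle over $T_0$ with monodromies $\phi$ and $1_M$ along the two standard loops. It is a Weinstein domain up to deformation, its contact boundary is that of $T_0\times M$, and it inherits a grading from $M$ and the flat framing of $T_0$; see \cite[Sections 1 and 2]{Kar2}. All categories below are $\Z$-graded and $\C$-linear. They are compared up to Morita equivalence, and $\Auteq$ denotes the group of isomorphism classes of Morita auto-equivalences.

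The main theorem of \cite{Kar2} states that $\cW(T_\phi)\not\simeq\cW(T_0\times M)$ when $\phi\neq1$ in $\Auteq(\cW(M))$, provided that the morphism spaces of $\cW(M)$ are finite dimensional in each degree and bounded below, and that
\[
SH^{<0}(M)=0,\qquad SH^0(M)=\C,\qquad SH^1(M)=SH^2(M)=0 .
\]
Our main result is:

\begin{thm}\label{mainsymp}
Let $(M,\phi)$ and $(M',\phi')$ be as above, and suppose that $M$ and $M'$ satisfy Assumption \ref{as:symp} below. Then $\cW(T_\phi)\simeq\cW(T_{\phi'})$ if and only if there is an equivalence $G:\cW(M)\to\cW(M')$ such that $G\phi G^{-1}$ and $\phi'$ generate the same subgroup of $\Auteq(\cW(M'))$.

Moreover, if $M$ satisfies only (1) and (2) of Assumption \ref{as:symp}, it is still true that $\cW(T_\phi)\simeq\cW(T_0\times M)$ if and only if $\phi=1$ in $\Auteq(\cW(M))$.
\end{thm}

\begin{assump}\label{as:symp}\leavevmode
\begin{enumerate}
\item $\cW(M)$ is proper in each degree, i.e.\ each group $HW^i(L,L')$ is finite dimensional.
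\item Every element of $SH^2(M)$ is nilpotent.
\item $SH^0(M)$ is non-zero, and its only idempotents are $0$ and $1$.
\end{enumerate}
\end{assump}

Thus $SH^1(M)$ and $SH^{<0}(M)$ are unrestricted, and no boundedness is needed. A version of the theorem without gradings is given in Corollary \ref{cor:ungraded}.

\begin{exmp}\label{ex:new}
Assumption \ref{as:symp} holds for every domain allowed in \cite{Kar2}. It also holds for the disc cotangent bundles of closed, simply connected spin manifolds, and for the $A_2$ Milnor fibers, in any complex dimension at least two (see Section \ref{sec:examples}). The wrapped Floer groups of these domains are not bounded below, so \cite[Theorem 1.1]{Kar2} does not apply to them.
\end{exmp}

Kartal used his theorem to produce pairs of diffeomorphic, non-symplectomorphic fillings of dimension $4k+2\geq10$. Iida \cite{Iid} recently found such pairs in dimension $4$, and recorded the dimensions $6$ and $4k\geq8$ as open. The infinite families of high dimensional fillings due to Oba \cite{Oba} and Zhou \cite{Zho} are distinguished by their topology, and Zhou \cite[Question 1.2]{Zho} asked whether a contact manifold can have infinitely many Weinstein fillings with the same formal data relative to the boundary. We obtain:

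\begin{thm}\label{fillings}
For every $n\geq3$, there is a closed contact manifold of dimension $2n-1$ with infinitely many simply connected Weinstein fillings $W_k$ such that
\begin{enumerate}
\item any two of them are related by a diffeomorphism that is the identity on the boundary and that matches the almost complex structures up to homotopy relative to the boundary;
\item the graded algebras $SH^*(W_k)$ are all isomorphic;
\item the categories $\cW(W_k)$ are pairwise inequivalent. In particular, the completions of the $W_k$ are pairwise non-symplectomorphic.
\end{enumerate}
\end{thm}

Theorem \ref{mainsymp} is deduced from an algebraic statement. Given a dg category $\A$ with commuting auto-equivalences $\phi$ and $\psi$, Kartal \cite[Section 1]{Kar1} defined a mapping torus category $M_{\phi,\psi}$. The category $M_\phi=M_{\phi,1}$ is equivalent to $\cW(T_\phi)$ when $\A=\cW(M)$, by \cite[Theorem 1.9]{Kar2}. We regard $(\phi,\psi)$ as a homomorphism $\rho:\Z^2\to\Auteq(\A)$, and we write $M_\rho$ for $M_{\phi,\psi}$.

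\begin{thm}\label{mainalg}
Suppose that $\A$ and $\A'$ satisfy Assumption \ref{as:alg}. Let $\rho:\Z^2\to\Auteq(\A)$ and $\rho':\Z^2\to\Auteq(\A')$ be homomorphisms. Then $M_\rho\simeq M_{\rho'}$ if and only if there are an equivalence $G:\A\to\A'$ and a matrix $g\in SL_2(\Z)$ such that
\[
G\,\rho(\lambda)\,G^{-1}=\rho'(g\lambda)\quad\text{for all }\lambda\in\Z^2 .
\]
\end{thm}

\begin{assump}\label{as:alg}
(1) $\A$ is homologically smooth and proper in each degree. (2) Every element of $HH^2(\A)$ is nilpotent. (3) $HH^0(\A)$ is non-zero, and its only idempotents are $0$ and $1$.
\end{assump}

\begin{rk}
Two conjectures are made in \cite[Section 1]{Kar1}, for $\A=\A'$ satisfying the stronger assumptions of that paper. The first says that $M_\phi$ determines the order of $\phi$. This follows from Theorem \ref{mainalg}. The second says that $M_{\phi,\psi}\simeq M_{\phi',\psi'}$ exactly when $\langle\phi,\psi\rangle=\langle\phi',\psi'\rangle$. Theorem \ref{mainalg} proves the ``only if'' part, up to the unavoidable conjugation, and it shows that the ``if'' part is false. Indeed, let $\A$ be the derived category of a fake projective plane, which has $HH^1=HH^2=0$. The Serre functor $S$ and the shift generate a central subgroup $\Z^2\subset\Auteq(\A)$; hence, $M_{S,[1]}\not\simeq M_{[1],S}$.
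\end{rk}

\begin{rk}
Neither (2) nor (3) can be dropped from Theorem \ref{mainalg}. For (2), let $M_1$ and $M_{[2]}$ be mapping tori with fiber $\C$. Then $M_1\otimes M_{[2]}$ is the mapping torus of the identity of $M_{[2]}$, and also of the shift $[2]$ of $M_1$. For (3), the auto-equivalences $([1],[1])$ and $([1],[-1])$ of $\C\times\C$ have equivalent mapping tori. We do not know whether properness in each degree is necessary.
\end{rk}

\subsection{Summary of the proof of Theorem \ref*{mainalg}}
We describe modules over $M_\rho$ as diagrams of $\A$-modules on a triangulation of $T_0$. This is the topological Fukaya category of Dyckerhoff and Kapranov \cite{DK} and of Haiden, Katzarkov and Kontsevich \cite{HKK}, with local coefficients as in Christ \cite{Chr} and Mamaev \cite{Mam}. Going once around the puncture defines a class $u\in HH^2(M_\rho)$. Where Kartal deforms the category, we work with the objects on which $u$ is locally nilpotent. Assumption \ref{as:alg}(2) forces every equivalence to preserve them.

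The first step is to lift an equivalence to the cover $\R^2\setminus\Z^2$. The obstruction is a degree one class that is killed by a power of $u$, and it lives in a group without $u$-torsion. The lift provides the matrix $g$. The passage from a vanishing degree one class to a grading follows an idea of Seidel \cite{Sei12}. The use of $H^1(T_0)\subset HH^1(M_\rho)$ and of the $SL_2(\Z)$-symmetry goes back to \cite{Kar1}.

The second step is to show that the lift sends arcs to arcs. We lift the image of an arc to higher and higher covers until its support cannot grow any more. This is modeled on the iterated covering method for quiver representations of Weist \cite{Wei}; see also Franzen \cite{Fra}. It shows that the image is a curve carrying a single functor $G$ as its coefficient. An argument with extreme points of the support then shows that the curve is straight. Finally, comparing neighboring arcs shows that $\det g=1$, and that $G$ is an equivalence intertwining the monodromies.

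\subsection{Outline}
In Section \ref{sec:model}, we set up the model and compute its Hochschild cohomology. Sections \ref{sec:lift} and \ref{sec:arcs} contain the two steps above. In Section \ref{sec:proof}, we prove Theorems \ref{mainalg} and \ref{mainsymp}. Section \ref{sec:examples} is devoted to examples and to Theorem \ref{fillings}.

\section{Mapping torus categories and their Hochschild cohomology}\label{sec:model}
\subsection{Conventions}
We write $D(\A)$ for the stable $\infty$-category of $\A$-modules, $\hom$ for morphism complexes, and $\Hom^*$ for their cohomology. Functors are $\C$-linear and preserve colimits; thus, $\Fun(D(\A),D(\A'))$ is the category of bimodules. For $z\in\End^*(Y)$, we denote the cone of $z:Y[-|z|]\to Y$ by $Y/z$, and the mapping telescope by $Y[z^{-1}]$.

Call a functor $K:D(\A)\to D(\A')$ \textbf{finite} if it preserves compact objects. If $\A$ is smooth, then $D(\A)$ has a compact generator and finite functors are compact bimodules \cite{TV}. If moreover $\A'$ is proper in each degree, then $\Hom^i(X,K)$ is finite dimensional for every compact bimodule $X$ and every finite $K$, as one sees by taking $X$ to be representable.

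From now on, $\A$ is smooth and $Z=HH^*(\A)$. The variables $x,y$ have degree $2$. Power series are understood in the graded sense, so that an element of $Z[[x]]$ of degree $i$ is a series $\sum z_jx^j$ with $z_j\in Z^{i-2j}$. We put $Z((x))=Z[[x]][x^{-1}]$.

\subsection{Diagrams on triangulated surfaces}
Let $P=\R^2\setminus\Z^2$, and identify the interior of $T_0$ with $P/\Z^2$. Triangulate $P$, with vertices at the punctures, by the segments in the directions
\[
d_1=(1,0),\qquad d_2=(1,1),\qquad d_3=(0,1).
\]
An edge parallel to $d_i$ has \textbf{color} $i\in\Z/3$. Every edge $e$ lies in one triangle $t_-(e)$ that is the lower half of a unit square, and in one triangle $t_+(e)$ that is an upper half. Turning counterclockwise through a corner of a triangle leads from color $i$ to color $i+1$. All of this lifts to any covering $\Sigma\to P$.

Given a category of modules $\cE$, let $\cD(\Sigma;\cE)$ be the limit of $\infty$-categories whose objects $Y$ consist of
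\begin{itemize}
\item an object $Y_e\in\cE$ for each edge $e$, called \textbf{the stalk} at $e$;
\item an exact triangle $Y_t=(Y_{e_1}\to Y_{e_2}\to Y_{e_3}\to Y_{e_1}[1])$, i.e.\ a cofiber sequence, for each triangle $t$ with sides $e_i$ of color $i$.
\end{itemize}
We call the arrows \textbf{corner maps}, and we often omit their shifts. We write $\ev_e$ and $\ev_t$ for the evaluation functors, and $\cD(\Sigma)$ for $\cD(\Sigma;D(\C))$. \textbf{The support} of $Y$ is the set of edges with non-zero stalk. A functor $\mathcal X\to\cD(\Sigma;\cE)$ is the same as an object of $\cD(\Sigma;\Fun(\mathcal X,\cE))$, so what we say about objects also applies to functors.

By definition, there is a fiber sequence
\begin{equation}\label{eq:MV}
\hom(Y,Y')\to\prod_t\hom(Y_t,Y'_t)\to\prod_e\hom(Y_e,Y'_e),
\end{equation}
where the second map is the difference of the restrictions from $t_+(e)$ and $t_-(e)$. Its connecting map $\delta$ is compatible with composition on both sides. In particular, the image of $\delta$ in $\End^*(Y)$ is an ideal with square zero. An exact triangle is determined by any one of its arrows; hence, for a corner $e\to f$ of $t$,
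\begin{equation}\label{eq:arrow}
\hom(Y_t,Y'_t)\simeq\hom(Y_e,Y'_e)\times_{\hom(Y_e,Y'_f)}\hom(Y_f,Y'_f).
\end{equation}
If an endomorphism of $Y$ vanishes on all stalks, then its square vanishes on all $Y_t$, and its fourth power is zero. We will use this nilpotence repeatedly.

A covering $\varpi:\Sigma'\to\Sigma$ induces a pull-back $\varpi^*$, whose left adjoint $\varpi_!$ takes direct sums over the fibers. The identity is a summand of $\varpi^*\varpi_!$. Hence, $\varpi_!$ is faithful and conservative, and it reflects compactness.

A \textbf{turn} from $e$ to $f$ is a possibly empty sequence of consecutive counterclockwise corners around one puncture. It induces a natural map $Y_e\to Y_f$. The composition of two turns is their concatenation when that is a turn. Otherwise, it contains two consecutive arrows of an exact triangle, and it vanishes.

\begin{lem}\label{lem:arcs}
For each edge $e$, there is an object $\gamma_e\in\cD(\Sigma)$ such that $\gamma_e\otimes-:\cE\to\cD(\Sigma;\cE)$ is left adjoint to $\ev_e$. The turns from $e$ to $f$ form a basis of $H^*((\gamma_e)_f)=\Hom^*(\gamma_f,\gamma_e)$.
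\end{lem}
\begin{proof}
First assume that $\Sigma$ is simply connected. Put $\C[-d]$ on the last edge of each turn of degree $d$ starting at $e$, put $0$ on the other edges, and let the corner maps along these turns be identities. By \eqref{eq:arrow}, in the sequence \eqref{eq:MV} for $\hom(\gamma_e\otimes a,Y)$ the term of each triangle crossed by these turns maps isomorphically to the term of its side nearest to $e$. The edge $e$ occurs twice in this way, and every other edge of the support occurs once. Therefore, the fiber is $\hom(a,Y_e)$. In general, push forward from the universal cover.
\end{proof}

The objects $\gamma_e\otimes a$, with $a$ compact, are compact generators of $\cD(\Sigma;\cE)$.

\subsection{The mapping torus category}
Let $\rho=(\phi,\psi)$ be as in the introduction. A choice of isomorphism $\phi\psi\simeq\psi\phi$ promotes $\rho$ to an action of $\Z^2$ on $D(\A)$. Let $\lambda\in\Z^2$ act on
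\[
\tC=\cD(P;D(\A))\qquad\text{by}\qquad(\lambda Y)_{e+\lambda}=\rho(\lambda)Y_e ,
\]
and let $\cC=\cC(\A,\rho)$ be the category of equivariant objects. The forgetful functor $\pi^*:\cC\to\tC$ has a left adjoint $\pi_!$, and
\[
\pi^*\pi_!\simeq\textstyle\bigoplus_\lambda\lambda,\qquad\pi_!\lambda\simeq\pi_! .
\]
The group acts freely on the edges and triangles. Hence, an object of $\cC$ is a pair of exact triangles $Y^\pm$ in $D(\A)$ with isomorphisms
\begin{equation}\label{eq:twotriangles}
Y^+_1\simeq\psi Y^-_1,\qquad Y^+_2\simeq Y^-_2,\qquad\phi Y^+_3\simeq Y^-_3 .
\end{equation}
In particular, $\cC$ only depends on the isomorphism classes of $\phi$ and $\psi$, and \eqref{eq:MV} holds for $\cC$ with two triangles and three edges.

The following is Kartal's comparison, restated in this notation.

\begin{prop}\label{prop:comparison}
One has $\cC(\A,\rho)\simeq D(M_\rho)$. If $\A=\cW(M)$, then $D(\cW(T_\phi))\simeq\cC(\A,(\phi,1))$. Changing the grading of $T_\phi$ by a class $(i,j)\in H^1(T_0;\Z)$ replaces $(\phi,1)$ by $(\phi[2i],[2j])$.
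\end{prop}
\begin{proof}
We ignore the signs of the generators of $\Z^2$, which are a matter of convention and do not affect our statements. By definition, $M_\rho=(\mathcal O\otimes\A)\#\Z^2$, where $\mathcal O$ models the $\mathbb G_m$-equivariant, properly supported coherent sheaves on an infinite chain of projective lines, and $\Z^2$ acts by translation and by shifting weights. By \cite[Section 3.2]{Kar2}, the category of the chain is the homotopy colimit obtained by gluing copies of $D^b(Coh(\mathbb P^1))$ along the skyscraper sheaves at $0$ and $\infty$. This gluing is $\mathbb G_m$-equivariant. Passing to modules turns it into a limit. By Beilinson's theorem, each $\mathbb P^1$ contributes the weight graded representations of the Kronecker quiver, and neighboring ones are glued along the cones of the two arrows. These are exactly the diagrams on the columns $[k,k+1]\times\R$, glued along the vertical edges. Thus $D(\mathcal O)\simeq\cD(P)$ equivariantly, which gives the first claim.

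The second claim is \cite[Theorem 1.9]{Kar2}. We recall the proof in \cite[Appendix A]{Kar2}, as it needs no hypothesis on the Betti numbers of $M$ once gradings are given. Cut $T_0$ into a strip and an annulus with two stops. Their wrapped Fukaya categories are those of $\C$ and of the Kronecker quiver. The gluing and K\"unneth theorems of \cite{GPS} express $\cW(T_\phi)$ as the homotopy coequalizer of
\[
i_0\otimes1,\ i_\infty\otimes\phi:\ \A\rightrightarrows D^b(Coh(\mathbb P^1))\otimes\A ,
\]
whose modules are the diagrams \eqref{eq:twotriangles} with $\psi=1$. The theorems of \cite{GPS} hold for any grading. A change of the framing of $T_0$ shifts one gluing functor by $2i$ and the degree of one Kronecker arrow by $2j$, which gives the last claim.
\end{proof}

\begin{lem}\label{lem:SL2}
For $k\in SL_2(\Z)$, there is an auto-equivalence of $\cD(P)$ that is equivariant with respect to the automorphism $k$ of the translation group. It induces an equivalence $\cC(\A,\rho)\simeq\cC(\A,\rho k^{-1})$.
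\end{lem}
\begin{proof}
This is a case of the invariance under change of triangulation in \cite{DK}. Every positive basis $(a,b)$ of $\Z^2$ gives a version of $\cD(P)$, with directions $(a,a+b,b)$. It suffices to identify these versions compatibly with translations. Rotating all exact triangles identifies the versions for $(a,b)$ and $(a+b,-a)$. Next, consider a square with diagonal $d$ and with sides $s,n,w,e$ named after the points of the compass. It carries the triangles $Y_s\to Y_d\to Y_e$ and $Y_n\to Y_d\to Y_w$. Put $Y_{d'}=cone(Y_s\oplus Y_n\to Y_d)$ on the other diagonal. We get triangles $Y_s\to Y_w\to Y_{d'}$ and $Y_n\to Y_e\to Y_{d'}$, and the inverse construction is $Y_d=Y_w\times_{Y_{d'}}Y_e$. This identifies the versions for $(a,b)$ and $(a,b-a)$. The two moves generate $SL_2(\Z)$.
\end{proof}

\subsection{Hochschild cohomology}
Let $\Sigma$ be a covering of $P$, and let $\cE=D(\A)$. By Lemma \ref{lem:arcs} and smoothness, $\Hom^*(\ev_e,\ev_f)$ is the free $Z$-module on the turns from $e$ to $f$. Denote the shortest non-empty closed turn around a puncture $p$ by $\ell_p$. It has even degree. We set $\ell_p=0$ if infinitely many triangles meet at $p$. We call $p$ \textbf{unramified} if exactly six triangles meet there, in which case $|\ell_p|=2$. Then
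\begin{equation}\label{eq:local}
\End^*(\ev_e)=Z\oplus\bigoplus_{p\in e}\ell_pZ[\ell_p],\qquad
\End^*(\ev_t)=Z\oplus\bigoplus_{p\in t}\ell_pZ[\ell_p],
\end{equation}
and the restriction from $t$ to $e$ kills $\ell_p$ for $p\notin e$. To see the second formula, note that the vertices of $t$ are distinct punctures. Hence, for a corner $c:e\to f$ of $t$, every turn from $e$ to $f$ is a closed turn followed by $c$. By \eqref{eq:arrow}, $\End^*(\ev_t)$ therefore consists of the pairs of endomorphisms of $\ev_e$ and $\ev_f$ that commute with $c$. The restriction to the third side is determined by the fact that it commutes with the other two corner maps.

\begin{lem}\label{lem:u}
For any set $Q$ of unramified punctures, there is a unique class $u_Q\in HH^2(\cD(\Sigma))$ acting on each $\ev_e$ as $\sum_{p\in e\cap Q}\ell_p$. If $Q$ and $Q'$ are disjoint, then $u_{Q\cup Q'}=u_Q+u_{Q'}$ and $u_Qu_{Q'}=0$. If $\varpi:\Sigma'\to\Sigma$ is a covering and the punctures in $\varpi^{-1}(Q)$ are unramified, then $u_Q\varpi_!=\varpi_!u_{\varpi^{-1}(Q)}$.
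\end{lem}
\begin{proof}
Here $Z=\C$. Existence follows from \eqref{eq:MV} and \eqref{eq:local}. A turn between lifts of the same edge of $P$ has even degree, and so does a turn from a lift of $e$ to a lift of $f$, if $e\to f$ is a corner in $P$ with colors $1,2$. Hence, \eqref{eq:MV} and \eqref{eq:arrow} show that endomorphisms of even degree of the identity functor, and of $\varpi_!$, are determined by their effect on stalks. There the identities are clear.
\end{proof}

These classes act on $\cD(\Sigma;\cE)$ for every $\cE$. If $Y_e=0$ for one edge $e$ at $p$, then $u_p$ vanishes on all stalks of $Y$, so it is nilpotent on $Y$.

For $\Sigma=P$, put $u=u_{\Z^2}$. For scalar coefficients, $\Hom^*(\ev_e,\ev_e/u)=\C[x,y]/(xy,x+y)$ is concentrated in even degrees. Hence, $\End^2(\ev_e/u)$ injects into it, and therefore
\begin{equation}\label{eq:uzero}
u\text{ acts as zero on the functor }Y\mapsto(Y/u)_e .
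\end{equation}

\begin{prop}\label{prop:HH}
There are ring homomorphisms $\res_p:HH^*(\tC)\to Z[x]$, $p\in\Z^2$, that record the action on the stalks at $p$, with $x=\ell_p$. Together they give a surjection
\begin{equation}\label{eq:res}
HH^*(\tC)\to\Big\{(f_p)\in\prod_pZ[x]\ :\ f_p(0)\text{ is independent of }p\Big\}
\end{equation}
whose kernel has square zero. The class $u$ is not a zero divisor in $HH^*(\tC)$. Moreover, the natural map $HH^*(\tC)\to\End^*(\pi_!)$ is an isomorphism.
\end{prop}
\begin{proof}
Apply \eqref{eq:MV} to the identity functor. By \eqref{eq:local}, the map $\prod_t\End^*(\ev_t)\to\prod_e\End^*(\ev_e)$ is the product of the cochain complex of the dual graph of the triangulation, with coefficients in $Z$, and of the cochain complexes of its hexagons, with coefficients in $xZ[x]$. Its kernel is the right hand side of \eqref{eq:res}. The hexagons form a basis of the first homology of the graph, so its cokernel is $\prod_pZ[x]$. On both, $u$ acts as multiplication by $x$, which is injective.

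For the last claim, we need $\Hom^*(1,\bigoplus_{\lambda\neq0}\lambda)=0$. The space $\Hom^*(\ev_e,\ev_f\lambda)$ is a sum of shifted copies of $\Hom^*(1_\A,\rho(\lambda))$, indexed by the turns from $e$ to $f-\lambda$, and the same holds for a direct sum of several $\lambda$. A triangle $t$ has no vertex in common with $t-\lambda$ unless $\lambda\in\{0,\pm d_1,\pm d_2,\pm d_3\}$. Hence, we only need to consider $\lambda=\pm d_i$.

Use \eqref{eq:arrow} for the corners with colors $i,i+1$. The edges of the other two colors are disjoint from their translates by $\lambda$. Therefore, $\hom(1,\lambda)$ is the product, over the edges $e$ of color $i$, of the fibers of
\[
\hom(\ev_e,\ev_e\lambda)\to\hom(\ev_e,\ev_f\lambda)\oplus\hom(\ev_e,\ev_{f'}\lambda),
\]
where $e\to f$ and $e\to f'$ are the two corners starting at $e$. The edges $e$ and $e-\lambda$ are collinear and share one endpoint $p$. One of $f-\lambda$ and $f'-\lambda$ is disjoint from $e$. The other one follows $e-\lambda$ around $p$, and the turns from $e$ to it are exactly the turns from $e$ to $e-\lambda$ extended by one corner. Thus, the displayed map is an isomorphism.
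\end{proof}

For $\A=\C$, the proof shows that $HH^1(\cD(P))=\prod_p\C$ is a coinduced $\Z^2$-module. Hence, the obstruction in $H^2(\Z^2;HH^1(\cD(P)))$ to making the invariant class $u$ homotopy invariant vanishes. We obtain a class in $HH^2(\cC)$ that commutes with $\pi^*$ and $\pi_!$, and we denote it by $u$ as well.

\begin{lem}\label{lem:radical}
Suppose that the elements of $Z^2$ are nilpotent. Then every $v\in HH^2(\cC)$ has a power that is divisible by $u$ in $HH^*(\cC)$.
\end{lem}
\begin{proof}
Consider the image of $v$ in $\End^*(\pi_!)=HH^*(\tC)$. Its constant term in \eqref{eq:res} is nilpotent. Hence, for a suitable power, all the $f_p$ are divisible by $x^2$, and a further power is divisible by $u$ in $HH^*(\tC)$. Since $u^2$ vanishes on $X/u$, it follows that $v$ is nilpotent on $\pi_!X/u$ for every $X\in\tC$. Therefore, the endofunctor $(1/u)[v^{-1}]$ of $\cC$ is zero.

The identity is a compact endofunctor of $\cC$. Indeed, \eqref{eq:MV} and \eqref{eq:arrow} express $\hom(1,K)$ as a finite limit of complexes of the form $\hom(1_\A,\ev_f\pi^*K\pi_!(\gamma_e\otimes-))$, and $\A$ is smooth. Thus, the canonical map $1\to1/u$ is killed by a power of $v$, which is the claim.
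\end{proof}

\subsection{Torsion objects}
Call an object $Y$ \textbf{torsion} if $Y[u^{-1}]=0$, and let $\cC^\circ\subset\cC$ and $\tC^\circ\subset\tC$ be the subcategories of such objects. We recall some standard facts; see \cite{BIK}. The fiber $\Gamma$ of $1\to1[u^{-1}]$ is right adjoint to the inclusion. The object $\Gamma X$ is a colimit of shifts of the $X/u^n$, so the torsion subcategory is compactly generated by the $X/u$ with $X$ compact. For objects as well as for functors,
\[
\hom(\Gamma X,\Gamma Y)\simeq\lim_n\hom(X,Y)/u^n .
\]
If $u$ is injective on $\Hom^*(X,Y)$, it follows that $\Hom^*(\Gamma X,\Gamma Y)$ is its graded $u$-adic completion, on which $u$ is again injective.

Put $\gamma_e^\circ=\Gamma\gamma_e$. Lemma \ref{lem:arcs} and Proposition \ref{prop:HH} now give the following.
\begin{enumerate}
\item[(T1)] Compact objects of $\cC^\circ$ and $\tC^\circ$ have compact stalks. Those of $\tC^\circ$ have finite support. (It suffices to check this for $\gamma_e/u$.)
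\item[(T2)] $HH^*(\tC^\circ)=\End^*(\pi_!|_{\tC^\circ})$, and $u$ is not a zero divisor in this ring. The description \eqref{eq:res} holds for it, with $Z[[x]]$ in place of $Z[x]$.
\item[(T3)] If $e$ has endpoints $p,q$, then $\End^*(\gamma^\circ_e\otimes-)=Z[[x,y]]/(xy)$, where $x=u_p$ and $y=u_q$. The ring $HH^*(\tC^\circ)$ maps to it through $\res_p$ and $\res_q$.
\item[(T4)] For compact $a,a'$, the space $\Hom^*(\gamma_e^\circ\otimes a,\gamma_f^\circ\otimes a')$ vanishes if $e$ and $f$ have no common endpoint. If they have exactly one, say $p$, then it is a shift of $\Hom^*(a,a')[[x]]$, on which $HH^*(\tC^\circ)$ acts through $\res_p$.
\end{enumerate}

\begin{lem}\label{lem:idem}
Under Assumption \ref{as:alg}, the rings $HH^0(\tC^\circ)$ and $\End^0(\gamma_e^\circ\otimes-)$ are local, and the only idempotents of degree zero in $Z((x))$ are $0$ and $1$.
\end{lem}
\begin{proof}
The algebra $Z^0$ is finite dimensional and has no non-trivial idempotents, so it is local. An element of one of the first two rings is invertible exactly when its constant term is.

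Let $\epsilon=\sum z_jx^j\in Z((x))$ be an idempotent. Modulo any prime ideal of the commutative ring $Z^{even}$, it equals $0$ or $1$. Hence, $z_j$ is nilpotent for $j\neq0$, and so is $z_0^2-z_0$. Replacing $\epsilon$ by $1-\epsilon$ if necessary, we can assume that $z_0$ is nilpotent. The finitely many $z_j$ with $j\leq0$ then generate a nilpotent ideal $I$. Modulo $I$, the idempotent $\epsilon$ is a power series divisible by $x$, so it vanishes. Thus $\epsilon$ is nilpotent, and $\epsilon=0$.
\end{proof}

\section{Lifting equivalences to the $\Z^2$-fold cover}\label{sec:lift}
\subsection{A lifting criterion}
Let $\cE$ be a category of modules. Let $Y$ be either an object of $\cD(\Sigma;\cE)$ for a connected covering $\Sigma$ of $P$, or a diagram as in \eqref{eq:twotriangles} on $\Sigma=T_0$. A function $\xi$ from the edges of $\Sigma$ to $\C$ is a $1$-cochain on the dual graph, whose edges we orient from $t_-$ to $t_+$. Let $\varpi:\Sigma_\xi\to\Sigma$ be the connected covering that corresponds to the kernel of $\xi:\pi_1(\Sigma)\to\C$. Define
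\[
\ob_\xi(Y)=\delta\big((\xi(e)\cdot1_{Y_e})_e\big)\in\End^1(Y).
\]
By \eqref{eq:MV}, this class vanishes if and only if there are $\nabla_t\in\End^0(Y_t)$ with
\begin{equation}\label{eq:conn}
\nabla_{t_+(e)}|_e-\nabla_{t_-(e)}|_e=\xi(e)\quad\text{for all }e.
\end{equation}

\begin{lem}\label{lem:lifting}
Suppose that \eqref{eq:conn} holds, and that each $\nabla_t|_e$ acts locally finitely on $\Hom^*(X,Y_e)$ for all $X$ in a set of compact generators of $\cE$. Then $Y\simeq\varpi_!\bar Y$ for a diagram $\bar Y$ on $\Sigma_\xi$.
\end{lem}
\begin{proof}
Make $Y_t$ a $\C[s]$-module by letting $s$ act as $\nabla_t$. Local finiteness says that $Y_t\otimes_{\C[s]}\C(s)=0$. The partial fraction decomposition of $\C(s)/\C[s]$ then gives
\[
Y_t\simeq\bigoplus_{c\in\C}Y_t^c,\qquad Y_t^c=\text{fiber of }Y_t\to Y_t[(s-c)^{-1}].
\]
This decomposition is functorial in the $\C[s]$-module, and it commutes with taking stalks. Since $\C[s]$ is a free algebra, \eqref{eq:conn} allows us to promote the gluing isomorphism at $e$ to an isomorphism of $\C[s]$-modules, after translating $s$ by $\xi(e)$. Hence, up to homotopy, it is a direct sum of isomorphisms $Y^c_{t_-(e)}|_e\simeq Y^{c+\xi(e)}_{t_+(e)}|_e$. There are no further coherences, as the limit is indexed by a graph.

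Thus, the $Y^c_t$ form a diagram on the covering whose triangles are the pairs $(t,c)$, and its push-forward is $Y$. Every component of this covering is isomorphic to $\Sigma_\xi$. Let $\bar Y$ be the direct sum over the components.
\end{proof}

\subsection{The lift of an equivalence}
Until the end of the proof of Theorem \ref{mainalg}, we assume that $\A$ and $\A'$ satisfy Assumption \ref{as:alg}, and we fix an equivalence
\[
F:\cC=\cC(\A,\rho)\to\cC'=\cC(\A',\rho').
\]
We use the letters $u,u_p,\pi_!$ on both sides. Let $v\in HH^2(\cC)$ correspond to $u\in HH^2(\cC')$ under $F$. By Lemma \ref{lem:radical}, each of $u$ and $v$ divides a power of the other. In particular, $F$ restricts to an equivalence $\cC^\circ\to\cC'^\circ$.

\begin{prop}\label{prop:lift}
There are an equivalence $\tF:\tC^\circ\to\tC'^\circ$ and a matrix $g\in GL_2(\Z)$ such that $\pi_!\tF\simeq F\pi_!$ and $\tF\circ\lambda\simeq(g\lambda)\circ\tF$ for all $\lambda\in\Z^2$.
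\end{prop}
\begin{proof}
Call a functor $K:\tC^\circ\to\tC'^\circ$ a lift of $F$ if $\pi_!K\simeq F\pi_!$.

First, we show that a lift exists. Choose $\xi$ on $T_0$ such that the induced homomorphism $\bar\xi:\Z^2\to\C$ is injective, so that $\Sigma_\xi=P$. Regard $Y=F\pi_!|_{\tC^\circ}$ as a diagram on $T_0$ with coefficients in $\cE=\Fun(\tC^\circ,D(\A'))$. On $P$, we can write $\xi(e)=\kappa(t_+(e))-\kappa(t_-(e))$, where $\kappa(t+\lambda)=\kappa(t)+\bar\xi(\lambda)$. The endomorphisms
\[
n_t=\sum_{p\in t}\big(\kappa(t)-\bar\xi(p)\big)\,u_p
\]
of $(\pi^*Y)_t$ are translation invariant, so they define elements of $\End^2(Y_t)$. They satisfy $n_{t_+(e)}|_e-n_{t_-(e)}|_e=\xi(e)\,u|_e$. Therefore, $u\cdot\ob_\xi(Y)=0$.

By (T2), $\End^*(Y)\cong HH^*(\tC^\circ)$. Under this isomorphism, we have shown that $\ob_\xi(Y)$ is killed by $v$, hence by a power of $u$. So $\ob_\xi(Y)=0$ by (T2). For compact $X\in\tC^\circ$ and $b\in D(\A')$, the groups $\Hom^i(b,Y_e(X))$ are finite dimensional by (T1). Hence, Lemma \ref{lem:lifting} applies. It gives a functor $\tF:\tC^\circ\to\tC'$ with $\pi_!\tF\simeq Y$. Its values are torsion, since $\pi_!$ is conservative.

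Next, we show that any two lifts $K,L$ satisfy $K\simeq\mu L$ for some $\mu\in\Z^2$. The functor $K$ is a summand of $\pi^*\pi_!K\simeq\bigoplus_\mu\mu L$. Let $\theta_\mu\in\End^0(K)$ be the resulting composition $K\to\mu L\to K$. Choose a non-zero compact $X\in\tC^\circ$. Then $KX$ is non-zero and compact, so a finite sum of the $\theta_\mu$ is the identity on $KX$. The difference between $1$ and this sum is therefore not invertible. The ring $\End^0(\pi_!K)\cong HH^0(\tC^\circ)$ is local and $\pi_!$ is conservative, so one of the $\theta_\mu$ is invertible. Thus, $K$ is a summand of $\mu L$. But $L$ is indecomposable, because $\pi_!L$ is. Hence, $K\simeq\mu L$.

Now the compositions of $\tF$ with a lift of $F^{-1}$ are lifts of the identity, so they are deck transformations. Therefore, $\tF$ is an equivalence. Also, $\tF\lambda$ is a lift of $F$, so $\tF\lambda\simeq g(\lambda)\tF$ for some $g(\lambda)\in\Z^2$. This element is unique, since different deck transformations move supports differently. Hence, $g$ is a homomorphism, and the same argument for $F^{-1}$ gives its inverse.
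\end{proof}

\subsection{The action on punctures}
Let $v_r\in HH^2(\tC^\circ)$ correspond to $u_r\in HH^2(\tC'^\circ)$ under $\tF$. By (T2), the class that corresponds to $u$ is the image of $v$, and we denote it by $v$ as well.

\begin{lem}\label{lem:punctures}
There is a bijection $\sigma:\Z^2\to\Z^2$ with $\sigma(p+\lambda)=\sigma(p)+g\lambda$, such that $\res_p(v_r)=0$ for $r\neq\sigma(p)$, and
\[
\res_p(v_{\sigma(p)})=\res_p(v)=xh_p\quad\text{for a unit }h_p\in Z[[x]].
\]
Moreover, $v_{\sigma(p)}$ is a multiple of $u_p$ up to a nilpotent element.
\end{lem}
\begin{proof}
As $v$ divides a power of $u$, the element $\res_p(v)$ is invertible in $Z((x))$. By Lemma \ref{lem:u}, the quotients $\res_p(v_r)/\res_p(v)$ are orthogonal idempotents. By Lemma \ref{lem:idem}, at most one of them is $1$, and the others are $0$.

Let $e$ be an edge at $p$, and let $a$ be a compact generator of $D(\A)$. The object $\pi_!(\gamma_e\otimes a)/v$ is compact and torsion, so it is isomorphic to $\pi_!(\gamma^\circ_e\otimes a)/v$. Therefore,
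\begin{equation}\label{eq:compact}
\tF(\gamma^\circ_e\otimes a)/u\text{ is compact.}
\end{equation}
A stalk of a torsion object vanishes if it vanishes modulo $u$. Hence, $\tF(\gamma_e^\circ\otimes-)$ has finite support by (T1). On this functor, $u$ therefore differs from a finite sum of the $u_r$ by a nilpotent element. By (T3), it follows that some $\res_p(v_r)$ is non-zero. Call this index $\sigma(p)$.

Note that $\sigma(p)$ is the unique $r$ for which $u_pv_r$ is not nilpotent. This shows that $\sigma$ is equivariant, hence bijective, and that the corresponding map for $\tF^{-1}$ is $\sigma^{-1}$. Since $\res_q(v_{\sigma(p)})=0$ for $q\neq p$, the constant term of $v_{\sigma(p)}$ vanishes. So $\res_p(v_{\sigma(p)})=xh_p$ for some $h_p$, and (T2) shows that $v_{\sigma(p)}$ is a multiple of $u_p$ up to a nilpotent element. By symmetry, $u_p-v_{\sigma(p)}w$ is nilpotent for some $w$. Applying $\res_p$, we see that $1-h_p\res_p(w)$ is nilpotent. Thus, $h_p$ is a unit.
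\end{proof}

After composing $F$ with an equivalence from Lemma \ref{lem:SL2}, we can and will assume that
\begin{equation}\label{eq:normal}
g=\begin{pmatrix}1&0\\0&1\end{pmatrix}\quad\text{or}\quad g=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
In both cases, $\sigma$ is an automorphism of the triangulation.

\section{The images of arcs}\label{sec:arcs}
From now on, $\cE=\Fun(D(\A),D(\A'))$. For each edge $e$ of $P$, define
\[
Y^e=\tF(\gamma_e^\circ\otimes-)\in\cD(P;\cE).
\]
We say that two edges \textbf{meet} if they have a common endpoint. The goal of this section is:

\begin{prop}\label{prop:straight}
The support of $Y^e$ consists exactly of the edges that meet $\sigma(e)$.
\end{prop}

Fix $e$, put $Y=Y^e$ and $E=\End^*(Y)$, and let $p,q$ be the endpoints of $\sigma(e)$. By (T1), (T3), \eqref{eq:compact} and Lemmas \ref{lem:idem} and \ref{lem:punctures}, we know the following.
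\begin{enumerate}
\item[(Y1)] $Y$ is torsion and indecomposable. Its support is finite, and the stalks of $Y/u$ are finite functors.
\item[(Y2)] In the graded commutative ring $E$, one has $u=u_p+u_q$, and this element is not a zero divisor.
\item[(Y3)] The rings $E[u_p^{-1}]$ and $E[u_q^{-1}]$ are non-zero, and their only idempotents of degree zero are $0$ and $1$.
\end{enumerate}
In particular, $u_p$ and $u_q$ are not nilpotent on $Y$. Hence, all the edges at $p$ and $q$ belong to the support.

\subsection{Unfolding}
\begin{lem}\label{lem:unfold}
Either every edge in the support of $Y$ ends at $p$ or $q$, or there is a finite functor $G\in\cE$ such that every stalk of $Y/u$ is a finite direct sum of shifts of $G$.
\end{lem}
\begin{proof}
An \emph{unfolding} of $Y$ consists of a connected covering $\varpi:\Sigma\to P$, an object $\bar Y\in\cD(\Sigma;\cE)$ with an isomorphism $\varpi_!\bar Y\simeq Y$, and unramified punctures $\bar p,\bar q$ over $p,q$, such that $\varpi_!$ sends $u_{\bar p},u_{\bar q}\in\End^2(\bar Y)$ to $u_p,u_q\in E$. For instance, $Y$ is an unfolding of itself.

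Given an unfolding, put $\bar u=u_{\bar p}+u_{\bar q}$. Since $\varpi_!$ is faithful and conservative, $\bar u$ is not a zero divisor in $\End^*(\bar Y)$, and $\bar Y[\bar u^{-1}]=0$. Hence, $\bar Y$ and $\bar Y/\bar u$ have the same support. As $\varpi_!(\bar Y/\bar u)\simeq Y/u$, the stalks of $\bar Y/\bar u$ are finite, and the support has at most
\[
\sum_f\dim\End^0((Y/u)_f)<\infty
\]
elements. Choose an unfolding for which the number of elements is maximal.

Let $S$ be the subgraph of the dual graph of $\Sigma$ formed by the support. It is connected, because $Y$ is indecomposable. It has no vertex of valence one, because an exact triangle cannot have exactly one non-zero term. It contains the hexagons around $\bar p$ and $\bar q$, because $u_{\bar p}$ and $u_{\bar q}$ are not nilpotent.

We claim that no edge of $S$ outside these two hexagons lies on an embedded cycle of $S$. Suppose that $f_0$ does. Let $\xi$ be $1$ on $f_0$ and $0$ on the other edges. Since $\bar u$ vanishes on $\bar Y_{f_0}$, we have $\bar u\cdot\ob_\xi(\bar Y)=0$. Hence, $\ob_\xi(\bar Y)=0$, and we can choose $\nabla_t$ satisfying \eqref{eq:conn}.

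Let us check local finiteness. If $f$ does not end at $\bar p$ or $\bar q$, then $\bar u$ vanishes on $\bar Y_f$. So $\bar Y_f$ is a summand of $(\bar Y/\bar u)_f$, and it is finite. On the edges ending at $\bar p$ or $\bar q$, the cochain $\xi$ vanishes. There the $\nabla_t$ define endomorphisms of the stalks that commute with the corner maps around $\bar p$ and $\bar q$, and hence with $\bar u$. For compact $X\in\cE$, they therefore preserve the kernels of the powers of $\bar u$ on $\Hom^*(X,\bar Y_f)$. These kernels are finite dimensional in each degree, and their union is the whole space.

By Lemma \ref{lem:lifting}, $\bar Y$ is the push-forward of an object $\hat Y$ on the infinite cyclic cover $\Sigma_\xi$. The punctures $p_j$ and $q_j$ over $\bar p$ and $\bar q$ are unramified. By Lemma \ref{lem:u}, the classes $u_{\{p_j\}_j}$ and $u_{\{q_j\}_j}$ push forward to $u_p$ and $u_q$. Hence, $\hat Y$ has finite support, by the same count as before.

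Let $w_j\in E$ be the push-forward of $u_{p_j}$. Then $w_ju_p=w_j^2$, $w_ju_q=0$, and $w_iw_j=0$ for $i\neq j$. Since the support is finite, $u_p$ differs from a finite sum of the $w_j$ by a nilpotent element. Thus, the $w_j/u_p$ are orthogonal idempotents of $E[u_p^{-1}]$, and they are not all zero. By (Y3), one of them equals $1$. For this $j$, the element $u_p-w_j$ is killed by $u_q$ and by a power of $u_p$. By (Y2), $u_p=w_j$. The same argument applies to $q$. Therefore, $\hat Y$ is again an unfolding.

Its graph $\hat S$ maps onto $S$, and by maximality this map is bijective on edges. It is then bijective on vertices too, since all valences in both graphs are $2$ or $3$. So our cycle lifts to a cycle in $\Sigma_\xi$. This is impossible, because $\xi$ takes the value $\pm1$ on it. The claim follows.

If the two hexagons intersect, then collapsing their union in $S$ gives a tree with at most one leaf. Hence, $S$ is their union, and the first alternative holds.

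Otherwise, $S$ consists of two disjoint hexagons joined by a path. At a vertex of valence two, the corner map between the two non-zero stalks is an isomorphism. Hence, the stalks along the path are shifts of one finite functor $G$. As $\bar u$ vanishes on them, the corresponding stalks of $\bar Y/\bar u$ are sums of two shifts of $G$. On each hexagon, five of the corner maps are isomorphisms, and the cone of the sixth is a shift of $G$. Their composition is $\bar u$, so there the stalks of $\bar Y/\bar u$ are shifts of $G$. Pushing forward gives the second alternative.
\end{proof}

\begin{lem}\label{lem:generate}
Let $G\in\cE$ be finite, and suppose that all stalks of $Y/u$ lie in the thick subcategory generated by $G$. Then the objects $Ga$, with $a$ compact, generate $D(\A')$.
\end{lem}
\begin{proof}
Suppose that $\Hom^*(Ga,b)=0$ for all compact $a$. Let $f$ be an edge at $p$. The stalks of $\gamma_f^\circ\otimes b$ are direct sums of shifts of $b$. Hence, $\Hom^*(Y(a)/u,\gamma_f^\circ\otimes b)=0$ by \eqref{eq:MV} and \eqref{eq:arrow}. As $Y(a)$ is torsion, it follows that $\Hom^*(Y(a),\gamma_f^\circ\otimes b)=0$.

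Thus, $X=\tF^{-1}(\gamma_f^\circ\otimes b)$ receives no morphisms from $\gamma_e^\circ\otimes a$, and hence none from $\gamma_e/u\otimes a$. This means that $u$ is invertible on $X_e$. As $X$ is torsion, $X_e=0$. So $u_{\sigma^{-1}(p)}$ is nilpotent on $X$. By Lemma \ref{lem:punctures}, so is $v_p$; that is, $u_p$ is nilpotent on $\gamma_f^\circ\otimes b$. But the stalk of this object at any other edge at $p$ is a shift of $(\C[x^{\pm1}]/\C[x])\otimes b$, with $u_p$ acting as $x$. Therefore, $b=0$.
\end{proof}

\subsection{Extreme points of supports}
Let $h:\R^2\to\R$ be a linear function that is injective on $\Z^2$. We regard $h$ as the height, and we use the words above, below, left and right accordingly.

\begin{lem}\label{lem:leading}
Let $r$ be a puncture, and let $V,V'\in\cD(P;\cE)$ have finite support. Suppose that $V$ vanishes on the edges with both endpoints strictly above $r$, and that $V'$ vanishes on the edges with both endpoints strictly below $r$. Let $f_+$ be an edge going up from $r$, and let $f_-$ be an edge going down from $r$. Then, up to a shift,
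\[
\hom\big(V(a),V'(a')/u\big)\simeq\hom\big((V/u)_{f_+}(a),(V'/u)_{f_-}(a')\big),
\]
naturally in $a$ and $a'$.
\end{lem}
\begin{proof}
Put $U=V'/u$. We omit $a$, $a'$ and the shifts, and we write $H_t$ and $H_f$ for the terms of \eqref{eq:MV} for $\hom(V,U)$. Only finitely many of them are non-zero. The terms of the edges and triangles lying strictly above or strictly below $r$ vanish. The remaining triangles are the six at $r$, and those crossed by the two horizontal rays starting at $r$.

Let $t$ be a triangle that is crossed by a ray and does not have $r$ as a vertex. The ray cuts off one corner of $t$. If this corner is below the ray, then it leads from the right crossed side to the left one, and its map is invertible for $V$. If it is above the ray, then it leads from the left crossed side to the right one, and its map is invertible for $U$. In both cases, \eqref{eq:arrow} shows that $H_t$ maps isomorphically to the term of the right crossed side. Cancel all these pairs. What remains are the six triangles and six edges at $r$, together with the first edge $f_0$ crossed by the right ray.

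Label the edges at $r$ counterclockwise by $1,\dots,6$, so that $1,2,3$ go up. Denote the corner maps by $c_i:V_i\to V_{i+1}$ and $c_i':U_i\to U_{i+1}$. By assumption, $c_1,c_2,c_4',c_5'$ are invertible. Using \eqref{eq:arrow}, we simplify further:
\begin{itemize}
\item The triangle $t$ with sides $6,1,f_0$, together with the edge $f_0$, contributes the fiber of $H_t\to H_{f_0}$. This fiber is $\hom(V_1,U_6)$, and an element $\alpha$ of it restricts to $\alpha c_6$ on the edge $6$ and to $c_6'\alpha$ on the edge $1$.
\item The triangles with sides $(1,2)$, $(2,3)$, $(4,5)$, $(5,6)$ cancel the edges $1,2,5,6$ respectively.
\item The triangle with sides $(3,4)$, together with these two edges, contributes $\hom(V_3,U_4)[-1]$.
\end{itemize}
Therefore, $\hom(V,U)$ is the fiber of the map $\hom(V_1,U_6)\to\hom(V_3,U_4)$ given by
\[
\alpha\mapsto c_3'c_2'c_1'c_6'\,\alpha\,(c_2c_1)^{-1}\pm(c_5'c_4')^{-1}\alpha\,c_6c_5c_4c_3 .
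\]
After composing with the invertible corner maps, this becomes the endomorphism $\alpha\mapsto\ell_r\alpha\pm\alpha\ell_r$ of $\hom(V_1,U_6)$.

On $V_1$ and $U_6$ we have $\ell_r=u$, because the closed turn around the other endpoint passes through a zero stalk. By \eqref{eq:uzero}, $u$ vanishes on $U_6$. Hence, the fiber is $\hom(V_1/u,U_6)$. Finally, $V_1\simeq V_2\simeq V_3$ and $U_4\simeq U_5\simeq U_6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:straight}]
Suppose that the support of $Y$ contains an edge $f$ that does not meet $\sigma(e)$. Then the second alternative of Lemma \ref{lem:unfold} holds. By Lemma \ref{lem:generate}, the objects $Ga$ generate $D(\A')$.

The closures of $f$ and $\sigma(e)$ are disjoint segments. Hence, we can choose $h$ so that $f$ lies strictly above both $p$ and $q$. Among the edges of the support, let $r_+$ be the highest lower endpoint, and let $r_-$ be the lowest upper endpoint. All the edges at $p$ and $q$ are in the support, so
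\[
h(r_-)\leq\min(h(p),h(q)),\qquad h(r_+)>\max(h(p),h(q)).
\]
Therefore, $\mu=r_+-r_-$ is different from $0$ and $\pm(q-p)$. This means that $e$ does not meet $e+g^{-1}\mu$. By (T4) and Proposition \ref{prop:lift},
\[
\Hom^*(Y(a),\mu Y(a'))=0\quad\text{for all compact }a,a' .
\]
Now apply Lemma \ref{lem:leading} to $V=Y$, $V'=\mu Y$ and $r=r_+$. By the choice of $r_\pm$, we can take $f_\pm$ such that $(V/u)_{f_+}$ and $(V'/u)_{f_-}$ are non-zero. They are sums of shifts of $G$ and of $\rho'(\mu)G$ respectively. We conclude that $\Hom^*(Ga,\rho'(\mu)Ga')=0$ for all compact $a,a'$. This is impossible, since the $Ga$ generate the non-zero category $D(\A')$.
\end{proof}

\section{Proofs of Theorem \ref*{mainalg} and Theorem \ref*{mainsymp}}\label{sec:proof}
We keep the notation of Section \ref{sec:arcs}. The stalk $Y^e_f$ is exact in both indices, since the objects $\gamma_e$ for the three sides of a triangle also form an exact triangle. Hence, Proposition \ref{prop:straight} has the following consequences, where we omit shifts.
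\begin{enumerate}
\item[(a)] A corner $f\to f'$ induces an isomorphism $Y^e_f\to Y^e_{f'}$, if the opposite side does not meet $\sigma(e)$.
\item[(b)] A corner $e\to e'$ induces an isomorphism $Y^{e'}_f\to Y^e_f$, if the image under $\sigma$ of the opposite side does not meet $f$.
\item[(c)] If $f$ and $\sigma(e)$ have exactly one common endpoint $p$, then $u=\ell_p$ on $Y^e_f$.
\end{enumerate}

\subsection{Orientation}
\begin{lem}\label{lem:orientation}
In \eqref{eq:normal}, $g$ is the identity matrix.
\end{lem}
\begin{proof}
Otherwise, $\sigma$ reverses orientation. Label the edges $e_i$ at a puncture $r$ and the edges $f_j$ at $\sigma(r)$ counterclockwise by $\Z/6$, so that $\sigma(e_i)=f_{-i}$. Put $K(i,j)=Y^{e_i}_{f_j}$. The corners give maps $K(i,j)\to K(i,j+1)$ and $K(i,j)\to K(i-1,j)$, and the two kinds commute up to sign. By (a) and (b), such a map is invertible unless the indices of its source or of its target add up to $0$.

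Start at $K(0,2)$, and apply the two kinds of maps alternately, six times each. The sum of the indices alternates between $2$ and $3$, so the composition is invertible. It is the product of $\ell_{\sigma(r)}$ and an endomorphism commuting with it. By (c), $u$ is therefore invertible on $K(0,2)$. But $K(0,2)$ is a non-zero stalk of a torsion object, which is a contradiction.
\end{proof}

After composing $\tF$ with a deck transformation, we can assume that $\sigma$ is the identity.

\subsection{The equivalence of fibers}
For edges $e,f$ with exactly one common endpoint, let $d(e,f)$ be the degree of the shortest turn from $e$ to $f$. Define the finite functor
\[
G_{e,f}=(Y^e/u)_f\,[d(e,f)].
\]

\begin{lem}\label{lem:independent}
All the $G_{e,f}$ are isomorphic to a single functor $G$, and $G\rho(\lambda)\simeq\rho'(\lambda)G$ for all $\lambda\in\Z^2$.
\end{lem}
\begin{proof}
We first work up to shift. By (a) and (b), we can rotate $f$ or $e$ around the common endpoint, as long as they stay distinct.

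We can also move $f$ from one endpoint $p$ of $e$ to the other endpoint $q$. Put $Y=Y^e$. The two triangles containing $e$ carry exact triangles
\[
Y_{f_q}\xrightarrow{i_q}Y_e\xrightarrow{j_p}Y_{f'_p},\qquad Y_{f_p}\xrightarrow{i_p}Y_e\xrightarrow{j_q}Y_{f'_q},
\]
where $f_p$ precedes $e$ around $p$ and $f_p'$ follows it, and similarly for $q$. By (a) and (c), $u$ acts on $Y_{f_p}$ as $j_pi_p$ followed by four isomorphisms. Hence,
\[
(Y/u)_{f_p}\simeq cone(j_pi_p)\simeq cone(Y_{f_p}\oplus Y_{f_q}\to Y_e)\simeq cone(j_qi_q)\simeq(Y/u)_{f_q}.
\]
These moves connect any two pairs $(e,f)$.

The shift that occurs in each move depends only on the edges involved, and not on $\A$, $\A'$ or $\tF$. For $\A=\A'=\C$ and $\tF=1$, we have $G_{e,f}=\C$ for all pairs, by Lemma \ref{lem:arcs}. Therefore, the moves identify the $G_{e,f}$ without any shift.

Finally, $\lambda(\gamma_e^\circ\otimes a)=\gamma^\circ_{e+\lambda}\otimes\rho(\lambda)a$, so $\tF\lambda\simeq\lambda\tF$ gives $Y^{e+\lambda}\circ\rho(\lambda)\simeq\lambda Y^e$. Taking stalks at $f+\lambda$ modulo $u$, we get $G_{e+\lambda,f+\lambda}\,\rho(\lambda)\simeq\rho'(\lambda)\,G_{e,f}$.
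\end{proof}

\begin{lem}\label{lem:equivalence}
$G$ is an equivalence.
\end{lem}
\begin{proof}
All stalks of $Y^e/u$ lie in the thick subcategory generated by $G$. By Lemma \ref{lem:generate}, the compact objects $Ga$ generate $D(\A')$. So it suffices to show that $G$ is fully faithful on compact objects.

Choose a height function $h$, a puncture $r$, an edge $e$ going down from $r$, and an edge $e'$ going up from $r$. By Proposition \ref{prop:straight}, Lemma \ref{lem:leading} applies to $V=Y^e$ and $V'=Y^{e'}$. Combining it with (T4) and Lemma \ref{lem:punctures}, we obtain natural isomorphisms, up to shift,
\begin{align*}
\Hom^*(Ga,Ga')&\cong\Hom^*\big(\gamma_e^\circ\otimes a,(\gamma_{e'}^\circ\otimes a')/v\big)\\
&\cong\Hom^*(a,a')[[x]]/(xh_r)=\Hom^*(a,a').
\end{align*}
Let $\theta_a\in\End^*(Ga)$ correspond to $1_a$. By naturality, $\alpha:a\to a'$ corresponds to $\pm G(\alpha)\theta_a=\pm\theta_{a'}G(\alpha)$. As $1_{Ga}$ is of this form, $\theta_a$ is invertible. Hence, $\alpha\mapsto G(\alpha)$ is bijective.
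\end{proof}

\begin{proof}[Proof of Theorem \ref{mainalg}]
Use Proposition \ref{prop:comparison} to replace $M_\rho$ by $\cC(\A,\rho)$. The ``if'' part follows from \eqref{eq:twotriangles} and Lemma \ref{lem:SL2}. For the converse, the normalization \eqref{eq:normal} changed $\rho'$ by an element of $SL_2(\Z)$. After this change, Lemmas \ref{lem:orientation}, \ref{lem:independent} and \ref{lem:equivalence} give an equivalence $G$ with $G\rho G^{-1}=\rho'$.
\end{proof}

\subsection{Wrapped Fukaya categories}
\begin{proof}[Proof of Theorem \ref{mainsymp}]
For a Weinstein domain $M$, the category $\A=\cW(M)$ is smooth, and $SH^*(M)\cong HH^*(\A)$ as graded algebras \cite{Gan,GPS}. So Assumption \ref{as:symp} implies Assumption \ref{as:alg}, item by item. Any two surjections from $\Z^2$ to a given cyclic group differ by an element of $SL_2(\Z)$. Hence, the first statement follows from Theorem \ref{mainalg} and Proposition \ref{prop:comparison}.

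Now assume only (1) and (2), and suppose that $M_\phi\simeq M_1$. The finite dimensional algebra $Z^0$ has finitely many primitive idempotents, say $k$. They split $\A$ into factors $\A_1,\dots,\A_k$, which satisfy Assumption \ref{as:alg}. For any $\rho$, consider the constant term homomorphism
\[
HH^0(\cC)\to\End^0(\pi_!)=HH^0(\tC)\to Z^0 .
\]
Its image is $\rho$-invariant. Its kernel contains no non-zero idempotent, by Proposition \ref{prop:HH} and because the image of $\pi_!$ generates $\cC$. Hence, the indecomposable factors of $M_\rho$ correspond to the orbits of $\rho$ on $\{\A_1,\dots,\A_k\}$. As $M_1$ has $k$ factors, $\phi$ preserves each $\A_i$. The mapping torus of $\phi|_{\A_i}$ is then equivalent to that of the identity of some $\A_j$. By Theorem \ref{mainalg}, $\phi|_{\A_i}=1$ for all $i$. The converse is clear.
\end{proof}

A symplectomorphism between completions of Weinstein domains induces an equivalence of wrapped Fukaya categories, for gradings that correspond under it. This is standard for Liouville isomorphisms, and it is proven by Hu and Shende \cite[Theorem 1.1]{HS} without conditions at infinity. We obtain the following, whose case $\phi'=1$ was anticipated in \cite[Remark 1.11]{Kar2}.

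\begin{cor}\label{cor:ungraded}
Suppose that $M$ and $M'$ satisfy Assumption \ref{as:symp} and that $H^1(M;\Z)=0$. If the completions of $T_\phi$ and $T_{\phi'}$ are symplectomorphic, not necessarily compatibly with the gradings, then there is an equivalence $G:\cW(M)\to\cW(M')$ such that $G\phi G^{-1}$ and $\phi'$ generate the same group modulo shifts.
\end{cor}
\begin{proof}
The pull-back of the grading of $T_{\phi'}$ differs from that of $T_\phi$ by a class in $H^1(T_\phi;\Z)=H^1(T_0;\Z)$. By Proposition \ref{prop:comparison}, $M_{\phi[2i],[2j]}\simeq M_{\phi',1}$ for some $i,j$. Apply Theorem \ref{mainalg}.
\end{proof}

\section{Examples and applications}\label{sec:examples}
\subsection{Domains satisfying Assumption \ref*{as:symp}}
Suppose that $\cW(M)$ is Morita equivalent to a dg algebra $A$ whose cohomology is finite dimensional in each degree and bounded above. As $A$ is a perfect bimodule over itself, $HH^*(A)$ is bounded above too. Hence, (1) and (2) hold. If moreover $H^0(A)$ is non-zero and has no non-trivial central idempotent, then (3) holds.

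For the cotangent bundle of a closed, simply connected spin manifold $Q$, one can take $A=C_{-*}(\Omega Q)$ by Abouzaid \cite{Abo}. This algebra has all the properties above.

Next, let $M$ be the Milnor fiber of $z_0^3+z_1^2+\dots+z_m^2$, where $m\geq2$. By Lekili and Ueda \cite{LU}, one can take $A$ to be the $m$-Calabi--Yau completion of the path algebra $B$ of the $A_2$ quiver. Thus,
\[
A=\bigoplus_{j\geq0}S^{-j}(B)[j(m-1)],
\]
where $S$ is the Serre functor of $B$. Since $S^3(B)\simeq B[1]$, increasing $j$ by $3$ lowers the degrees by $3m-4>0$. So $H^*(A)$ is finite dimensional in each degree and bounded above. The algebra $H^0(A)$ is graded by $j\geq0$, and its part with $j=0$ is $B$. Hence, it has no non-trivial central idempotent. This justifies Example \ref{ex:new}.

\subsection{Infinitely many exotic fillings}
Fix $n\geq3$, and let $M$ be the Milnor fiber above with $m=n-1$. It is parallelizable, and it is obtained by attaching two $m$-handles to a ball. Let $\beta$ be the symplectic monodromy of the singularity, with the grading that is trivial near $\partial M$. It acts on $H_m(M)$ with eigenvalues $(-1)^me^{\pm2\pi i/3}$. As $1$ is not an eigenvalue, the intersection form of $M$ is non-degenerate.

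The polynomial is weighted homogeneous of degree $6$, with weights $(2,3,\dots,3)$. By Seidel \cite[Section 4c]{Sei00}, $\partial M$ carries a periodic Reeb flow, and $\beta^6$ is the associated boundary twist. This twist is the time one map of a Hamiltonian flow that is linear at infinity. Its grading differs from the one given by the flow by
\[
s=\pm2\big((2+3m)-6\big)=\pm2(3m-4)\neq0 .
\]
Such flows act trivially on the wrapped Fukaya category. Hence, $\beta^6$ acts on $\cW(M)$ as the shift $[s]$.

\begin{lem}\label{lem:smooth}
A positive power of $\beta$ is smoothly isotopic to the identity relative to $\partial M$.
\end{lem}
\begin{proof}
For $m=2$, this is a consequence of Brieskorn's simultaneous resolution; see \cite[Section 4c]{Sei00}. Let $m\geq3$. By Kauffman and Krylov \cite{KK} and Cerf's pseudo-isotopy theorem, the group $\mathcal V$ of mapping classes relative to $\partial M$ with zero variation fits into a natural exact sequence
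\[
0\to\Theta_{2m+1}\to\mathcal V\to\Hom\big(H_m(M,\partial M),S\pi_m(SO(m))\big)\to0 .
\]
Here $\Theta_{2m+1}$ is the finite group of homotopy spheres, and $S\pi_m(SO(m))$ is the image of $\pi_m(SO(m))$ in $\pi_m(SO(m+1))$. The map $\beta^6$ acts trivially on homology and the intersection form is non-degenerate, so $\beta^6\in\mathcal V$. It commutes with $\beta$, so its image in the last group is $\beta$-invariant. Since $1$ is not an eigenvalue of $\beta$, this image has finite order.
\end{proof}

Let $\phi=\beta^{6N}$, $N>0$, be smoothly isotopic to the identity relative to $\partial M$. An isotopy turns the almost complex structure of $M$ into a based loop $\cJ$ of complex structures on $\R^2\oplus TM$, which is constant near $\partial M$. Replacing $\phi$ by $\phi^k$ replaces $\cJ$ by $\cJ^k$. Put $O_n=SO(2n)/U(n)$.

\begin{lem}\label{lem:formal}
After replacing $\phi$ by a positive power, $\cJ$ is homotopic relative to $\partial M$ to a loop that is constant outside a ball in $M$.
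\end{lem}
\begin{proof}
The pair $(M,\partial M)$ has cells only in dimensions $m$ and $2m$. Hence, the only obstruction is a class $o(\cJ)\in H^m(M,\partial M;\pi_{m+1}(O_n))$, and $o(\cJ^k)=k\,o(\cJ)$. We show that it is torsion. The map $H^m(M,\partial M)\to H^m(M)$ is rationally injective. So is $\pi_{m+1}(O_n)\to\pi_{m+1}(BU(n))$, by Bott periodicity. Therefore, $o(\cJ)$ is detected rationally by the Chern classes of the complex bundle that $\cJ$ defines on $S^1\times M$.

Up to a trivial summand, this is the vertical tangent bundle of the ordinary mapping torus of $\phi$. It is pulled back from the mapping torus of $\beta$. By the Wang sequence, the latter has no rational cohomology in degrees at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fillings}]
Choose $\phi=\beta^{6N}$ as in Lemma \ref{lem:formal}. The domains $T_{\phi^k}$, $k\geq0$, have the same contact boundary, and their gradings agree there. Their fundamental group is $\pi_1(T_0)$. As in \cite[Corollary 1.6]{Kar2}, attach two Weinstein $2$-handles along fixed isotropic circles in the boundary that generate this group. The handles are subcritical because $n\geq3$, and we can choose their framings so that the grading extends. The resulting domains $W_k$ are simply connected Weinstein fillings of one contact manifold, and their gradings are unique. Subcritical handles do not change the wrapped Fukaya category \cite{GPS}. Hence,
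\[
\cW(W_k)\simeq\cW(T_{\phi^k})\simeq M_{[sNk]} .
\]

The shifts $[sNk]$, $k\geq0$, generate distinct central subgroups of $\Auteq(\cW(M))$, since the morphism spaces are bounded above. By Theorem \ref{mainsymp}, the $\cW(W_k)$ are pairwise inequivalent. This proves (3).

By Proposition \ref{prop:comparison}, $M_{[sNk]}$ is also the wrapped Fukaya category of $T_0\times M$, with its grading changed by a class in $H^1(T_0;\Z)$. Taking Hochschild cohomology, we identify $SH^*(W_k)$ with the algebra $SH^*(T_0\times M)$ for this grading. By the K\"unneth formula \cite{Oan}, that algebra is supported on loops whose projections to $T_0$ are homotopic to multiples of the boundary. These are null-homologous in $T_0$, so their degrees do not change. This proves (2).

It remains to arrange (1). The smooth isotopy identifies $T_{\phi^k}$ with $T_0\times M$, and hence $W_k$ with $W_0$, relative to the boundary. Let $J_k$ be the resulting almost complex structure on $W_0$. Let $R\subset T_0$ be an interior annulus over which the monodromy is concentrated. Up to homotopy relative to the boundary, $J_k$ equals $J_0$ outside $R\times M$, and it runs through the loop $\cJ^k$ as one crosses $R$. By Lemma \ref{lem:formal}, we can assume that $J_k=J_0$ outside the product of $R$ with a ball.

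This product is a tubular neighborhood of a circle. Since $W_0$ is simply connected and has dimension at least $6$, the circle bounds an embedded disc, so the neighborhood lies in a ball in $W_0$. Therefore, the relative homotopy class of $J_k$ is obtained from that of $J_0$ by the action of an element of $\pi_{2n}(O_n)$. This group is finite, because $\pi_{2n}(SO(2n))$ is finite and $\pi_{2n-1}(U(n))\to\pi_{2n-1}(SO(2n))$ is injective, as one sees from the Euler class. Hence, infinitely many of the $J_k$ are homotopic relative to the boundary. The corresponding $W_k$ satisfy (1), (2) and (3).
\end{proof}

\end{document}
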